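\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theo}[propo]{Theorem}

\newcommand{\GC}{{\mathbf G}}
\newcommand{\BC}{{\mathbf B}}
\newcommand{\TC}{{\mathbf T}}
\newcommand{\Hom}{\mathop{\rm Hom}\nolimits}
\newcommand{\Ind}{\mathop{\rm Ind}\nolimits}
\newcommand{\al}{\alpha}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\up}{^{-1}}
\newcommand{\med}{\medskip}

\begin{document}

\title[Projective modules of minimal dimension]{Projective indecomposable
modules of minimal dimension for Chevalley groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Zalesski, building on work of Malle and Weigel, proved that the Steinberg
module is, with a few exceptions, the only projective indecomposable module of
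dimension $|G|_p$ for a Chevalley group $G$ in defining characteristic $p$. We
give a short proof of this theorem, including the part due to Malle and Weigel.
Modules with non-trivial socle are handled by one argument for all types. For
the projective cover of the trivial module we exhibit a second trivial
composition factor in the permutation module on the cosets of a Sylow
$p$-subgroup.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group and $F$ an algebraically closed field of
characteristic $p>0$. We refer to the projective indecomposable $FG$-modules as
PIM's. A PIM is free over a Sylow $p$-subgroup, so its dimension is a multiple
of $|G|_p$. When $G$ is a Chevalley group in characteristic $p$, the Steinberg
module $St$ is a PIM of dimension exactly $|G|_p$, and one may ask whether there
are others. For an account of PIM dimensions for these groups see Humphreys
\cite{Hu}.

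Ballard \cite{Ba} gave a lower bound in terms of an orbit of the Weyl group on
the characters of a torus; it says nothing when the orbit is a single point.
Malle and Weigel \cite{MW} answered the question for the 1-PIM $\Phi_1$, the
projective cover of the trivial module. Zalesski \cite[Theorem 1.1]{Z} answered
it for all PIM's, as follows.

\begin{theo}\label{main}
Let $G$ be a Chevalley group in defining characteristic $p$, and let
$\Phi\neq St$ be a PIM for $G$. Then $\dim\Phi>|G|_p$, unless $\Phi=\Phi_1$ and
$G$ is one of the groups
\begin{equation}\label{exc}
SL(2,p),\quad SL(3,2),\quad SU(3,2),\quad {}^2B_2(2),\quad {}^2G_2(3).
\end{equation}
\end{theo}

We do not assume $G$ to be quasi-simple, which accounts for the solvable groups
$SU(3,2)$ and ${}^2B_2(2)$ in the list. The group $SL(3,2)\cong PSL(2,7)$, with
$p=2$, is not named separately in \cite[Theorem 1.1]{Z}, but it appears in
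\cite[\S 6]{Z} and cannot be omitted. As $Z(G)$ is a $p'$-group, the theorem also
applies to the central quotients of $G$.

The proof in \cite{Z} quotes \cite{MW} and known PIM dimensions for many groups
of small rank. The groups $SU(4,p)$, ${}^3D_4(p)$ and ${}^2G_2(3^{2e+1})$ require
in addition Deligne--Lusztig theory and an analysis of generic character tables.
For most types the theorem also follows from the classification of characters of
degree $|G|_p$ vanishing at the $p$-singular elements, obtained with computer
assistance by Pellegrini and Zalesski \cite{PZ} and completed in \cite{MZ}.

The proof below uses no result of these papers, no ordinary character table and
no known PIM dimension. The results we quote are stated in Section 3. The only
tabulated data are the six irreducible $3$-modular degrees of $PSp(4,3)$. As a
by-product, every PIM other than $St$ and $\Phi_1$ has dimension at least
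$r|G|_p$, where $r$ is the $BN$-pair rank. For non-twisted classical groups this
confirms, apart from the 1-PIM, the lower bound conjectured in \cite[\S 1]{Z}.

\med
{\bf Notation.} Modules are finite-dimensional over $F$, and linear characters
take values in $F^\times$; they are therefore trivial on $p$-elements. We write
$1_G$ for the trivial module, $[M:V]$ for the multiplicity of $V$ as a
composition factor of $M$, and $F[G/H]$ for the permutation module on $G/H$,
viewed as a space of functions. We set $c_\Phi=\dim\Phi/|G|_p$ and
$c_1(G)=c_{\Phi_1}$.

A {\it Chevalley group} is a finite group $G=\GC^{Fr}$, where $\GC$ is a simple,
simply connected algebraic group over $F$ and $Fr$ is an endomorphism with
finitely many fixed points. The Suzuki and Ree groups are written
${}^2B_2(2^{2e+1})$, ${}^2G_2(3^{2e+1})$, ${}^2F_4(2^{2e+1})$. For the other
groups $q$ is the usual power of $p$. We fix an $Fr$-stable maximal torus $\TC$
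in an $Fr$-stable Borel subgroup $\BC$, and put $T=\TC^{Fr}$, $B=\BC^{Fr}$ and
$U=O_p(B)$. Thus $U$ is a Sylow $p$-subgroup of $G$ with normalizer $B$. The
simple roots $\al_i$ and fundamental weights $\om_i$ of $\GC$ are numbered as in
Bourbaki, with $Sp(4)$ regarded as being of type $B_2$, and $\rho=\sum\om_i$.

Let $W$ be the Weyl group of the $BN$-pair of $G$. It is an irreducible finite
Coxeter group, with simple reflections $S$, rank $r=|S|$ and length function
$\ell$. For $w\in W$ choose a representative $\dot w\in N_{\GC}(\TC)^{Fr}$, and
set $D(w)=\{s\in S:\ell(ws)<\ell(w)\}$. For $J\subseteq S$ let $w_J$ be the
longest element of $\langle J\rangle$, and let $P_J$ and $L_J$ be the standard
parabolic and Levi subgroups of $G$. Finally, $G_J$ is the group of $Fr$-fixed
points of the derived group of the corresponding Levi subgroup of $\GC$.

\section{The methods}

\subsection{Modules with non-trivial socle}
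The number $c_\Phi$ is the dimension of the space of $U$-invariant linear forms
on $\Phi$. In Section 4 we present a quotient of $\Phi$ by one generator and
explicit relations, and write down invariant forms on it, indexed by elements of
$W$ with prescribed sets $D(w)$. There are at least two such elements unless
$\Phi$ is $St$ or $\Phi_1$. The quotient is modelled on the indecomposable
summands of $F[G/U]$ studied by Sawada \cite{Sa}, Tinberg \cite{Ti} and Sin
\cite{Si}, and the count on Norton's description \cite{No} of the projective
modules of $0$-Hecke algebras. We do not need their results.

\subsection{The 1-PIM}
Here $c_1(G)=[F[G/U]:1_G]$. The constants give one trivial factor, and we have to
find another. The parabolic descent of Malle and Weigel reduces this to a short
list of groups (Section 5). Restricting functions from $\GC$ to $G$ embeds the
dual Weyl modules with restricted highest weight in $F[G/U]$; this is a form of
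a theorem of Wong \cite{Wo}, for which we give a direct proof. It then suffices
to find one such module, of non-zero highest weight, with a trivial factor. This
is done by a parity argument if $p=2$ and by Jantzen's sum formula if $p$ is odd
(Sections 6 and 7). The group $Sp(4,3)$ needs a separate argument.

\section{Preliminaries}

Let $\Phi$ be the PIM with socle $V$, so that $V$ is also its head. As $\Phi$ is
free over $FU$, Frobenius reciprocity gives
\begin{equation}\label{c}
c_\Phi=\dim\Hom_U(\Phi,1_U)=\dim\Hom_G(\Phi,F[G/U])=[F[G/U]:V].
\end{equation}

We use the following standard facts on the structure of $G$; see
\cite[Part III]{MT} and \cite[Ch.~2]{GLS}.

\begin{itemize}
\item[(a)] $G$ is the disjoint union of the sets $U\dot wP_J$ with
$D(w)\cap J=\emptyset$. For these $w$ we have
$\dot w(U\cap L_J)\dot w\up\subseteq U$.
\item[(b)] The only point of $G/P_J$ fixed by $U$ is $P_J$. In particular, the
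index of $P_J$ in any overgroup is congruent to $1$ modulo $p$.
\item[(c)] Each $G_J$ is a direct product of Chevalley groups and is generated by
$p$-elements. The torus $T$ is the product of the groups $T\cap G_{\{s\}}$,
$s\in S$.
\end{itemize}

\begin{lemma}[Curtis, Richen \cite{Cu,Ri}]\label{curtis}
Let $V$ be an irreducible $FG$-module. The fixed points of $U$ on $V$ form a
line. Let $P\supseteq B$ be the stabilizer of this line in $G$, and $\theta$ the
linear character by which $P$ acts on it. Then the pair $(P,\theta)$ determines
$V$ up to isomorphism. The pair of $St$ is $(B,1_B)$.
\end{lemma}

For a dominant weight $\lam$ let $H^0(\lam)$ be the dual Weyl module
\cite[II.2]{Ja}. It consists of the regular functions $f$ on $\GC$ with
$f(gb)=\lam^*(b)f(g)$ for $g\in\GC$, $b\in\BC$, where $\lam^*$ is the weight dual
to $\lam$. The group $\GC$ acts by left translation, and
$H^0(\lam)H^0(\mu)\subseteq H^0(\lam+\mu)$. The character $\chi(\lam)$ of
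$H^0(\lam)$ is given by Weyl's formula \cite[II.5]{Ja}. The same formula defines
$\chi(\mu)$ for every weight $\mu$; it changes sign when $\mu+\rho$ is reflected
in a root.

Put $\si=(q-1)\rho$ if $G$ is not a Suzuki or Ree group. Otherwise let the
coefficient of $\om_i$ in $\si$ be $p^e-1$ for $\al_i$ long and $p^{e+1}-1$ for
$\al_i$ short. Let $\Delta(G)$ be the set of weights $\lam$ such that both $\lam$
and $\si-\lam$ are dominant.

\begin{lemma}[Steinberg {\cite[\S 13]{St}}]\label{steinberg}
The restriction of $H^0(\si)$ to $G$ is the irreducible module $St$.
\end{lemma}

\begin{lemma}[Fong; see {\cite[Theorem 2.30]{Na}}]\label{fong}
If $p=2$ then every non-trivial self-dual irreducible module for a finite group
has even dimension.
\end{lemma}

\begin{lemma}[Jantzen's sum formula {\cite[II.8.19]{Ja}}]\label{jantzen}
Let $\lam$ be dominant, and put $n_\al=\langle\lam+\rho,\al^\vee\rangle$. The Weyl
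module, whose character is $\chi(\lam)$, has submodules
$V^1\supseteq V^2\supseteq\cdots$ whose characters add up to
$$\Sigma(\lam)=\sum_{\al>0}\ \sum_{0<jp<n_\al}\nu_p(jp)\,
\chi\bigl(\lam-(n_\al-jp)\al\bigr).$$
Here $j$ runs over integers and $\nu_p$ is the $p$-adic valuation.
\end{lemma}

\begin{lemma}[\cite{JLPW,Lu}]\label{degrees}
Let $G=Sp(4,3)$. The irreducible $FG$-modules trivial on $Z(G)$ have dimensions
$1,5,10,14,25,81$. The one of dimension $14$ has highest weight $2\om_1$.
\end{lemma}

\section{Lower bounds for PIM dimensions}

Let $V$ be an irreducible $FG$-module with pair $(P,\theta)$, where $P=P_J$. Let
$K$ be the set of $s\in S\setminus J$ for which $\theta$ extends to a linear
character $\theta_s$ of $Q_s:=P_{J\cup\{s\}}$. The extension is unique, as $Q_s$
is generated by $B$ and $p$-elements. Write
$$Y=\Ind_P^G\theta=\bigoplus_{g\in G/P}Fgy,\qquad\mbox{where }
xy=\theta(x)y\mbox{ for }x\in P,$$
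and define
$$z_s=\sum_{x\in Q_s/P}\theta_s(x)\up xy\quad(s\in K),\qquad
M(V)=Y\Big/\sum_{s\in K}FG\,z_s.$$
Note that $Q_s$ acts on $z_s$ by the character $\theta_s$.

\begin{propo}\label{bound}
The head of $M(V)$ is isomorphic to $V$. If $\Phi$ is the PIM with socle $V$ then
$c_\Phi\geq|\mathcal D|$, where
$$\mathcal D=\{w\in W:\ K\subseteq D(w)\subseteq S\setminus J\}.$$
\end{propo}

Proof. Consider a non-zero homomorphism from $M(V)$ to an irreducible module $V'$
with pair $(P',\theta')$. The image $y'$ of $y$ spans the line of $U$-fixed
points of $V'$. So the homomorphism is unique up to a scalar, $P\subseteq P'$ and
$\theta'|_P=\theta$. If $P\neq P'$ then $P'$ contains some $Q_s$ with
$s\notin J$. Then $s\in K$, and $z_s$ is mapped to $|Q_s:P|\,y'\neq0$, which is
absurd. Hence $P=P'$, and $V'\cong V$ by Lemma \ref{curtis}. Thus $M(V)$ is zero
or has head $V$. In either case it is a quotient of $\Phi$.

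For $w\in\mathcal D$ define a linear form $f_w$ on $Y$ by
$$f_w(u\dot wy)=1\quad(u\in U),\qquad f_w(gy)=0\quad(g\notin U\dot wP).$$
This is consistent because the $p$-elements of $P$ fix $y$. The forms $f_w$ are
$U$-invariant, and are linearly independent by (a). We claim that they vanish on
$FG\,z_s$ for $s\in K$.

By (a), it suffices to show that $f_w(\dot vz_s)=0$ when
$D(v)\cap(J\cup\{s\})=\emptyset$. We have
$$f_w(\dot vz_s)=\sum_{x\in Q_s/P}\theta_s(x)\up f_w(\dot vxy).$$
The summand is constant on the orbits of $U\cap L_{J\cup\{s\}}$, since $\dot v$
conjugates this group into $U$. These orbits are the $U$-orbits, as $O_p(Q_s)$
acts trivially on $Q_s/P$. By (b), all of them except $\{P\}$ have size divisible
by $p$. So the sum equals $f_w(\dot vy)$. Now $s$ lies in $D(w)$ and not in
$D(v)$, so $v\neq w$, and $f_w(\dot vy)=0$ by (a). This proves the claim.

Therefore $\dim\Hom_U(M(V),1_U)\geq|\mathcal D|$. As $w_K\in\mathcal D$, we have
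$M(V)\neq0$, and the bound follows from (\ref{c}). \hfill$\Box$

\begin{corol}\label{nontrivial}
If $\Phi\neq St,\Phi_1$ then $c_\Phi\geq2$.
\end{corol}

Proof. If $J=S$ then $V$ is one-dimensional, hence trivial by (c). If $K=S$ then
$P=B$ and $\theta$ extends to every $P_{\{s\}}$. By (c), $\theta$ is then trivial
on $T$, so $V=St$. Hence $J$ and $K$ are disjoint proper subsets of $S$.

We have $D(w_K)=K$ and $D(w_Sw_J)=S\setminus J$, so $w_K$ and $w_Sw_J$ belong to
$\mathcal D$. Their lengths differ by
$$d=\ell(w_S)-\ell(w_J)-\ell(w_K),$$
which is the number of positive roots of the Coxeter group $W$ whose support lies
in neither $J$ nor $K$. As $W$ is irreducible, it has a root with support $S$. So
$d>0$ and $|\mathcal D|\geq2$. \hfill$\Box$

\med
Remark. The same count gives $c_\Phi\geq r$ for $\Phi\neq St,\Phi_1$. Indeed,
$w_Sw_J=s_1\cdots s_dw_K$ for some $s_i\in S$, and all the elements
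$s_i\cdots s_dw_K$ lie in $\mathcal D$. So $|\mathcal D|\geq d+1$. If $r\geq2$,
some edge of the connected Coxeter graph lies in neither $J$ nor $K$. It is
contained in connected subsets of $S$ of each size $2,\ldots,r$, and each of
these is the support of a positive root. Hence $d\geq r-1$.

\section{Parabolic descent}

From now on we deal with the 1-PIM. The next lemma is due to Malle and Weigel
\cite{MW}.

\begin{lemma}\label{descent}
$c_1(G)\geq c_1(G_J)$ for every $J\subseteq S$.
\end{lemma}

Proof. The group $H=O_p(P_J)G_J$ contains $U$, and $F[H/U]$ is inflated from
$F[G_J/(U\cap G_J)]$. By (\ref{c}), it has $c_1(G_J)$ trivial factors. Each of
them yields a section $F[G/H]$ of $F[G/U]=\Ind_H^GF[H/U]$, and $F[G/H]$ contains
$1_G$. \hfill$\Box$

\med
We call the following groups {\it basic}:
$$SL(2,q)\ (q>p),\quad SU(3,q)\ (q>2),\quad {}^2B_2(2^{2e+1})\ (e>0),\quad
{}^2G_2(3^{2e+1})\ (e>0),$$
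$$SL(3,p)\ (p>2),\quad Sp(4,p),\quad G_2(p),\quad {}^2F_4(2),\quad SL(4,2).$$

\begin{lemma}\label{basic}
If $G$ is not listed in $(\ref{exc})$ then $G_J$ is basic for some
$J\subseteq S$.
\end{lemma}

Proof. If $r=1$ then $G$ itself is basic. Let $r>1$. If $G$ is twisted then $Fr$
has an orbit of two or three pairwise non-adjacent nodes on the Dynkin diagram.
This gives $G_J=SL(2,q^2)$ or $SL(2,q^3)$, or $G_J=SL(2,2^{2e+1})$ when
$G={}^2F_4(2^{2e+1})$. So $G_J$ is basic, unless $G$ is the basic group
${}^2F_4(2)$.

Let $G$ be non-twisted. If $q>p$, take one node. If $q=p$ and the diagram has a
multiple edge, take that edge. If the diagram is simply laced, take a subdiagram
$A_2$ for $q=p>2$ and a subdiagram $A_3$ for $q=2$. The latter exists since
$G\neq SL(3,2)$. \hfill$\Box$

\section{Weyl modules and the 1-PIM}

For $\lam$ dominant set $m(\lam)=[H^0(\lam)|_G:1_G]$.

\begin{propo}\label{weyl}
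If $0\neq\lam\in\Delta(G)$ then $c_1(G)\geq1+m(\lam)$.
\end{propo}

Proof. Let $\pi$ denote restriction of functions from $\GC$ to $G$. It is
multiplicative and $G$-equivariant, and maps every $H^0(\mu)$ to $F[G/U]$. Some
translate of a non-zero function does not vanish at $1$, so
$\pi(H^0(\si))\neq0$. By Lemma \ref{steinberg}, $\pi$ is injective on $H^0(\si)$,
with irreducible image.

Suppose that $0\neq f\in H^0(\lam)$ and that $\pi(f)$ is a constant $a$, possibly
zero. Then
$$\pi\bigl(fH^0(\si-\lam)\bigr)=a\cdot\pi\bigl(H^0(\si-\lam)\bigr)$$
is a $G$-submodule of $\pi(H^0(\si))$. As the regular functions on $\GC$ form an
integral domain, the left side has the same dimension as $H^0(\si-\lam)$. By
Weyl's dimension formula, this lies strictly between $0$ and $\dim H^0(\si)$, a
contradiction.

So $\pi$ is injective on $H^0(\lam)$ and its image contains no non-zero constant.
Hence $1_G\oplus H^0(\lam)|_G$ embeds in $F[G/U]$, and we apply (\ref{c}).
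\hfill$\Box$

\begin{lemma}\label{even}
If $G$ is basic and $p=2$ then $c_1(G)\geq2$.
\end{lemma}

Proof. Choose $\lam$ as in Table 1. Then $0\neq\lam\in\Delta(G)$ and
$\lam=\lam^*$. So each composition factor of $H^0(\lam)|_G$ occurs as often as
its dual. As $\dim H^0(\lam)$ is odd, some self-dual factor has odd dimension. It
is trivial by Lemma \ref{fong}, and Proposition \ref{weyl} applies.
\hfill$\Box$

\med
\begin{center}
TABLE 1: The basic groups with $p=2$

\med
\begin{tabular}{|l|c|c|}
\hline
$G$ & $\lam$ & $\dim H^0(\lam)$\\ \hline
$SL(2,q)$, $q>2$ & $2\om_1$ & $3$\\
$SU(3,q)$, $q>2$ & $2\rho$ & $27$\\
$Sp(4,2)$ and ${}^2B_2(2^{2e+1})$, $e>0$ & $\om_1$ & $5$\\
$G_2(2)$ & $\om_1$ & $7$\\
${}^2F_4(2)$ & $\om_3$ & $273$\\
$SL(4,2)$ & $\om_1+\om_3$ & $15$\\ \hline
\end{tabular}
\end{center}

\med
By Lemma \ref{jantzen}, $m(\lam)>0$ whenever $1_G$ occurs in the restriction of
$\Sigma(\lam)$ to $G$.

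\begin{lemma}\label{odd}
If $p$ is odd and $G$ is listed in Table $2$ then $c_1(G)\geq2$.
\end{lemma}

Proof. The weight $\lam$ in Table 2 is non-zero and lies in $\Delta(G)$. Only the
last of the numbers $n_\al$ exceeds $p$, and it is less than $2p$. It belongs to
the highest short root $\al_0$, and $\lam=(n_{\al_0}-p)\al_0$. Hence
$\Sigma(\lam)=\chi(0)$ and $m(\lam)>0$. Now apply Proposition \ref{weyl}.
\hfill$\Box$

\med
\begin{center}
TABLE 2: Basic groups with $p$ odd

\med
\begin{tabular}{|l|c|l|}
\hline
$G$ & $\lam$ & the numbers $n_\al$, $\al>0$\\ \hline
$SL(2,q)$, $q>p$ & $(2p-2)\om_1$ & $2p-1$\\
$SL(3,p)$, $SU(3,q)$ & $(p-2)\rho$ & $p-1,\ p-1,\ 2p-2$\\
$Sp(4,p)$, $p>3$ & $(p-3)\om_1$ & $1,\ p-2,\ p-1,\ 2p-3$\\
$G_2(p)$, $p>5$ & $(p-5)\om_1$ & $1,\ p-4,\ p-3,\ p-2,\ p-1,\ 2p-5$\\ \hline
\end{tabular}
\end{center}

\section{The Ree groups and the groups $G_2(3)$, $G_2(5)$, $Sp(4,3)$}

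These are the basic groups not covered in Section 6.

\begin{lemma}\label{g2}
If $G$ is $G_2(3)$, $G_2(5)$ or ${}^2G_2(3^{2e+1})$ with $e>0$, then
$c_1(G)\geq2$.
\end{lemma}

Proof. The weight $\lam=(p-2)\rho$ lies in $\Delta(G)$, and we compute
$\Sigma(\lam)$. Write $[a,b]=\chi(a\om_1+b\om_2-\rho)$. The two simple
reflections give the rules
$$[a,b]=-[-a,\,a+b]=-[a+3b,\,-b],\qquad [0,b]=[a,0]=0.$$
The simple roots contribute nothing to $\Sigma(\lam)$. The other positive roots
are $3\om_1-\om_2$, $\om_2$, $\om_2-\om_1$, $\om_1$, and for them $n_\al$ is
$p-1$ times $2,3,4,5$, respectively. Their contributions, in this order, are as
follows.

For $p=3$:
\begin{align*}
[-1,3]&=-[1,2],\\
[2,-1]&=0,\\
[7,-3]+[4,0]&=[2,1]+0,\\
[-5,2]+[-2,2]+2[1,2]&=[1,1]+0+2[1,2].
\end{align*}
So $\Sigma(\rho)=\chi(0)+\chi(\om_1)+\chi(\om_2)$, and $m(\rho)>0$.

For $p=5$:
\begin{align*}
[-5,7]&=-[5,2],\\
[4,-3]+[4,2]&=[1,1]+[4,2],\\
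[15,-7]+[10,-2]+[5,3]&=[6,1]-[4,2]+[5,3],\\
[-11,4]+[-6,4]+[-1,4]&=[1,3]+0-[1,3].
\end{align*}
So
$$\Sigma(3\rho)+\chi(4\om_1+\om_2)=\chi(0)+\chi(5\om_1)+\chi(4\om_1+2\om_2).$$
The right side is the character of a module with a trivial factor. Hence
$m(3\rho)>0$ or $m(4\om_1+\om_2)>0$, and both weights lie in $\Delta(G)$.

In all cases the result follows from Proposition \ref{weyl}. \hfill$\Box$

\begin{lemma}\label{sp4}
If $G=Sp(4,3)$ then $c_1(G)\geq2$.
\end{lemma}

Proof. Let $V$ be the irreducible module of highest weight $2\om_1$, of dimension
$14$, and let $(P,\theta)$ be its pair. Then $P$ is a maximal parabolic subgroup,
of index $40$. The character $\theta$ is trivial, since $\om_1$ takes the values
$\pm1$ on $P$. So $M=M(V)$ is the quotient of $F[G/P]$ by the constants. As $40$
is prime to $3$, we have $F[G/P]\cong1_G\oplus M$, and $M$ is self-dual of
dimension $39$.

By Proposition \ref{bound}, the head of $M$ is $V$. By duality, its socle is also
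irreducible of dimension $14$. The remaining factors have total dimension $11$
and are trivial on $Z(G)$. By Lemma \ref{degrees}, one of them is $1_G$. Thus
$1_G$ occurs at least twice in the submodule $F[G/P]$ of $F[G/U]$, and we apply
(\ref{c}). \hfill$\Box$

\section{The minimal PIM's}

{\bf Proof of Theorem \ref{main}.} Let $\Phi\neq St$. If $\Phi\neq\Phi_1$ then
$c_\Phi\geq2$ by Corollary \ref{nontrivial}. Let $\Phi=\Phi_1$, and suppose that
$G$ is not listed in (\ref{exc}). By Lemma \ref{basic}, some $G_J$ is basic.
Lemmas \ref{even}, \ref{odd}, \ref{g2} and \ref{sp4} cover all basic groups, so
$c_1(G_J)\geq2$. Then $c_1(G)\geq2$ by Lemma \ref{descent}. \hfill$\Box$

\med
Remark. For every group in (\ref{exc}) we do have $\dim\Phi_1=|G|_p$. For
$SL(2,p)$ this is classical, see \cite[\S 7]{Al}. The groups $SL(3,2)$,
$SU(3,2)$, ${}^2B_2(2)$ and ${}^2G_2(3)\cong{\rm Aut}\,SL(2,8)$ have
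$p'$-subgroups $H$ of index $|G|_p$, of orders $21$, $27$, $5$ and $56$,
respectively. For these $F[G/H]$ is projective of dimension $|G|_p$ and maps onto
$1_G$, so it is the 1-PIM.

\end{document}
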